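\documentclass[a4paper,11pt,reqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\title{Approximation by non-expansive flows \\ and distance to a growing ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bansaye's estimate for the probability that the solution of a stochastic differential equation with jumps leaves a tube around a non-expansive flow. It applies It\^o's formula to the squared distance to a ball whose radius grows fast enough to absorb the drift. Neither Gronwall's lemma nor a maximal inequality is needed. Under the original assumptions, the constant no longer depends on the dimension, and the exponential rate and the time range become optimal. The same argument, in a time-dependent norm, gives the uniform short time estimate for competitive Lotka-Volterra diffusions without gluing domains or compactifying the flow.
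\end{abstract}

\tableofcontents

\section{Introduction}

A stochastic process with small fluctuations is expected to follow the differential equation given by its drift. For a Lipschitz drift this is classical, and we refer to \cite{DN} for a survey. For a process coming down from infinity, one needs estimates which are uniform over an unbounded set of initial values, where the drift is not Lipschitz. Following the study of $\Lambda$-coalescents by Berestycki, Berestycki and Limic \cite{BBL}, Bansaye \cite{B} obtained such estimates under a one-sided condition.

\begin{defi}[\cite{B}]
Let $L,\alpha\geq 0$. A vector field $\psi$ on $D\subset\R^n$ is called $(L,\alpha)$ non-expansive when
$$(x-y)\cdot(\psi(x)-\psi(y))\leq L|x-y|^2+\alpha|x-y| \qquad (x,y\in D).$$
\end{defi}

The main result of \cite{B}, Theorem 3.2 there, compares the solution $X$ of a Stochastic Differential Equation (SDE) with a deterministic trajectory $(x_t)$. It assumes that the vector field is $(L,\alpha)$ non-expansive after a change of variables $F$. Writing $U_t=F(X_t)-F(x_t)$, it states that
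\begin{equation}\label{original}
\p_{x_0}\Big(\sup_{t\leq T}|U_t|\geq\varepsilon\Big)\leq C_n\,e^{4LT}\int_0^T\overline V_{F,\varepsilon}(x_0,s)\,ds,
\end{equation}
provided that $4\alpha Te^{2LT}<\varepsilon$ and that the $\varepsilon$-tube around the trajectory stays in the domain. Here $\overline V_{F,\varepsilon}$ measures the noise in this tube. The proof in \cite{B} has three stages. A pathwise Gronwall argument bounds $\sup|U|^2$ by a functional of the noise (Lemma 2.1). The deviation of this functional is split into five events, which are handled with the Markov and Burkholder-Davis-Gundy inequalities (Proposition 2.2). The result is then transferred to the SDE.

When $\alpha=0$, one can instead stop $e^{-2Lt}|U_t|^2$ at the exit of the tube and take expectations. This is Kushner's Lyapunov method \cite{K}, and we claim no novelty for it. Quadratic functions of this kind are standard for contracting systems, see \cite{PTS} for Brownian noise and \cite{HC} for jumps. Let us also mention \cite{LJC}, where another radial function gives Gaussian tube estimates for bounded diffusion coefficients. When $\alpha>0$, however, this argument does not prove \eqref{original}. It leaves an additive term of order $\alpha T/\varepsilon$, which does not vanish with the noise. The same happens if one applies the stochastic Gronwall inequalities of \cite{S,G} to $|U|^2$. The case $\alpha>0$ is the one used in \cite{B} for $\Lambda$-coalescents.

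Our approach is to replace the distance to the origin by the distance to a growing ball. We set $Z_t=e^{-Lt}U_t$ and let a radius $r_t$ increase at a speed which bounds the outward drift of $Z$. The drift then cannot increase the distance from $Z_t$ to the ball of radius $r_t$, and we obtain
$$\E\big[(|Z_T|-r_T)_+^2\big]\leq\E|M_T|^2,$$
where $M$ is the martingale part of $Z$. Used once, at the exit time of the tube, this inequality gives \eqref{original} with $4e^{2LT}$ in place of $C_ne^{4LT}$. The squared distance to a set is a classical test function in stochastic viability theory \cite{BPQR,PZ}, from which we borrow it. Here the set moves and is random. The only tools are It\^o's formula and the basic properties of stochastic integrals.

The scalar factor $e^{-Lt}$ can be replaced by a matrix depending on time, as is usual in contraction analysis \cite{LS}. This also shortens the main application in \cite{B}, namely Theorem 5.1 on two-dimensional competitive diffusions. Its original proof glues estimates over several cones and uses Poincar\'e's compactification to bound the number of changes of cone. We keep the transformations and the Jacobian computation of \cite{B}, and replace these two steps by a bound on the total variation of the proportion of one species. The other statements of \cite{B} are not revisited, and none of its results is used in our proofs.

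\medskip\noindent
{\bf Notation.} We write $x\cdot y$, $|x|$ and $\|x\|_1$ for the scalar product, the Euclidean norm and the $\ell^1$ norm of $\R^n$, and $u_+=\max(u,0)$. The Jacobian matrix of $F=(F^{(1)},\dots,F^{(n)})$ is $J_F$. Filtrations satisfy the usual conditions, $\inf\varnothing=\infty$ and $\sup\varnothing=0$. Results of \cite{B} are numbered as in its arXiv version.

\medskip\noindent
{\bf Outline of the paper.} Section \ref{secball} proves the inequality above. Section \ref{secSDE} deduces the main result and shows that it is sharp in two respects. Section \ref{secLV}, which is not needed for the main result, treats Lotka-Volterra diffusions.

\section{Semimartingales with controlled outward drift}\label{secball}

Let $M$ be a c\`adl\`ag square integrable martingale on $[0,T]$ with values in $\R^n$ and $M_0=0$. Let $v$ and $k$ be progressively measurable processes, a.s. integrable on $[0,T]$, with values in $\R^n$ and $[0,\infty)$ respectively. We set
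$$Z_t=\int_0^tv_s\,ds+M_t,\qquad r_t=\int_0^tk_s\,ds.$$

\begin{lem}\label{key}
Assume that a.s., $Z_s\cdot v_s\leq k_s|Z_s|$ for almost every $s\leq T$. Then
\begin{equation}\label{moment}
\E\big[(|Z_T|-r_T)_+^2\big]\leq\E|M_T|^2.
\end{equation}
Consequently, for any constants $\rho\geq0$ and $\delta>0$,
\begin{equation}\label{tail}
\p(|Z_T|\geq\rho+\delta)\leq\delta^{-2}\,\E|M_T|^2+2\delta^{-1}\,\E(r_T-\rho)_+.
\end{equation}
\end{lem}

\begin{proof}
We first smooth the function $u_+^2$. Fix $\eta>0$ and $g\in\mathcal C^2(\R)$ such that $g=0$ on $(-\infty,\eta]$, $0\leq g''\leq2$, and $g''=2$ on $[2\eta,\infty)$. Then $0\leq g'(u)\leq2u_+$ and $g(u)\geq(u-2\eta)_+^2$. The function
$$f(z,r)=g(|z|-r)$$
is $\mathcal C^2$ on $\R^n\times(-\eta,\infty)$, since it vanishes near $\{z=0\}$. We apply It\^o's formula \cite[Theorem I.4.57]{JS} to $f(Z_t,r_t)$. The first order drift is zero if $Z_s=0$, and otherwise equals
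$$g'(|Z_s|-r_s)\Big(\frac{Z_s\cdot v_s}{|Z_s|}-k_s\Big)\leq0.$$
For $z\neq0$ and $r\geq0$, the Hessian of $f$ in $z$ has eigenvalue $g''(|z|-r)$ along $z$ and $g'(|z|-r)/|z|$ on $z^\perp$. Both are at most $2$. So the continuous second order term is at most $\sum_i\langle M^{(i),c}\rangle_t$, and by Taylor's formula each jump correction is at most $|\Delta M_s|^2$. Hence
$$0\leq f(Z_t,r_t)\leq\int_0^t\nabla_zf(Z_{s-},r_s)\cdot dM_s+\sum_{i=1}^n[M^{(i)}]_t.$$
The integral is a local martingale. Taking expectations along a localizing sequence and using Fatou's lemma gives $\E f(Z_T,r_T)\leq\E\sum_i[M^{(i)}]_T=\E|M_T|^2$. Letting $\eta\downarrow0$ proves \eqref{moment}.

Now put $\xi=(|Z_T|-r_T)_+$ and $\zeta=(r_T-\rho)_+$. On the event $\{|Z_T|\geq\rho+\delta\}$ we have $\xi+\zeta\geq\delta$, so $\xi^2+2\delta\zeta\geq2\delta(\xi+\zeta)-\delta^2\geq\delta^2$. Taking expectations gives \eqref{tail}.
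\end{proof}

\section{Tube estimates for Stochastic Differential Equations}\label{secSDE}

The framework is that of \cite[Section 3]{B}. Under $\p_{x_0}$, the c\`adl\`ag process $X$ takes its values in a Borel set $E\subset\R^n$ and solves
\begin{align*}
X_t=x_0&+\int_0^tb(X_s)\,ds+\int_0^t\sigma(X_s)\,dB_s\\
&+\int_0^t\!\int_{\mathcal X}H(X_{s-},z)\,N(ds,dz)+\int_0^t\!\int_{\mathcal X}G(X_{s-},z)\,\widetilde N(ds,dz).
\end{align*}
Here $B$ is an $n$-dimensional Brownian motion, $N$ is an independent Poisson point measure with $\sigma$-finite intensity $ds\,q(dz)$, and $\widetilde N$ is its compensated measure. The coefficients are measurable and locally bounded. The conventions of \cite[Chapter II]{IW} are in force: $H$ and $G$ are never both non-zero, $G$ is bounded, the integral against $N$ converges absolutely a.s., and the integral against $\widetilde N$ is a locally square integrable martingale.

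\subsection{Main result}

The change of variables $F$ satisfies Assumption 3.1 of \cite{B}, which we restate.

\begin{assumption}\label{assume}
(i) $D$ and $O$ are open subsets of $\R^n$ with $\overline{D\cup E}\subset O$.\\
(ii) $F\in\mathcal C^2(O,\R^n)$ is injective on $D$, and $J_F$ is invertible on $D$.\\
(iii) For $x\in E$, the integral $h_F(x)=\int_{\mathcal X}[F(x+H(x,z))-F(x)]\,q(dz)$ converges absolutely. The function $h_F$ has an extension to $\overline{D\cup E}$ which is locally bounded there and locally Lipschitz on $D$.\\
(iv) $b$ is locally Lipschitz on $D$.
\end{assumption}

For $x_0\in D$, let $x_t=\phi_F(x_0,t)$, $t<T_D(x_0)$, be the maximal solution in $D$ of $x_t'=(b+J_F^{-1}h_F)(x_t)$ started at $x_0$. Its image $y_t=F(x_t)$ solves $y_t'=\psi_F(y_t)$, where
$$\psi_F=(J_Fb+h_F)\circ F^{-1}\quad\text{on }F(D).$$
The noise is described by two vectors, whose coordinates are defined for $x\in E$ by
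\begin{align*}
\widetilde b^{(i)}_F(x)&=\tfrac12\operatorname{Tr}\big(\sigma\sigma^{\top}\nabla^2F^{(i)}\big)(x)+\int_{\mathcal X}\big[F^{(i)}(x+G(x,z))-F^{(i)}(x)-\nabla F^{(i)}(x)\cdot G(x,z)\big]\,q(dz),\\
V^{(i)}_F(x)&=\big|\sigma(x)^{\top}\nabla F^{(i)}(x)\big|^2+\int_{\mathcal X}\big[F^{(i)}(x+H(x,z)+G(x,z))-F^{(i)}(x)\big]^2\,q(dz).
\end{align*}
Finally, let $d_F(x,y)=|F(x)-F(y)|$, let $\mathcal T_s=\{x\in E:d_F(x,x_s)\leq\varepsilon\}$ be the section of the tube at time $s$, and set
\begin{align*}
T_{D,\varepsilon,F}(x_0)&=\sup\{t\in[0,T_D(x_0)):\mathcal T_s\subset D\text{ for all }s\leq t\},\\
\overline V_{F,\varepsilon}(x_0,s)&=\sup_{x\in\mathcal T_s}\big\{\varepsilon^{-2}\|V_F(x)\|_1+\varepsilon^{-1}\|\widetilde b_F(x)\|_1\big\}.
\end{align*}

\begin{thm}\label{main}
Suppose that Assumption \ref{assume} holds and that $\psi_F$ is $(L,\alpha)$ non-expansive on $F(D)$. Let $\varepsilon>0$, $x_0\in E\cap D$ and $T<T_{D,\varepsilon,F}(x_0)$. If
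$$\delta:=\varepsilon e^{-LT}-\alpha\int_0^Te^{-Ls}ds>0,$$
then
\begin{equation}\label{general}
\p_{x_0}\Big(\sup_{t\leq T}d_F(X_t,\phi_F(x_0,t))\geq\varepsilon\Big)\leq\frac{2\varepsilon^2}{\delta^2}\int_0^T\overline V_{F,\varepsilon}(x_0,s)\,ds.
\end{equation}
In particular, if $4\alpha Te^{2LT}\leq\varepsilon$, then
\begin{equation}\label{special}
\p_{x_0}\Big(\sup_{t\leq T}d_F(X_t,\phi_F(x_0,t))\geq\varepsilon\Big)\leq4e^{2LT}\int_0^T\overline V_{F,\varepsilon}(x_0,s)\,ds.
\end{equation}
\end{thm}

The time restriction in \cite{B} is $T<T^{L,\alpha}_\varepsilon=\sup\{t\geq0:4\alpha te^{2Lt}\leq\varepsilon\}$. Thus \eqref{special} contains Theorem 3.2 of \cite{B}, with constant $4$ in every dimension.

\begin{proof}
We may assume that $I=\int_0^T\overline V_{F,\varepsilon}(x_0,s)\,ds$ is finite. Fix $\eta\in(0,\delta)$ and set
$$U_t=F(X_t)-F(x_t),\qquad\tau=T\wedge\inf\{t\leq T:|U_t|>\varepsilon-\eta\}.$$
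For $s<\tau$ we have $X_s\in\mathcal T_s\subset D$. Therefore $(J_Fb+h_F)(X_s)=\psi_F(F(X_s))$ for such $s$, and
\begin{equation}\label{noise}
\int_0^\tau\big(\varepsilon^{-2}\|V_F(X_s)\|_1+\varepsilon^{-1}|\widetilde b_F(X_s)|\big)\,ds\leq I.
\end{equation}
Since $X$ and its left limits stay in $\overline E\subset O$, It\^o's formula \cite[Theorem II.5.1]{IW} applies to $F(X)$. After compensating the jumps due to $H$,\footnote{This is legitimate up to $\tau$. Indeed, $w=|F(X_{s-}+H(X_{s-},z))-F(X_{s-})|$ satisfies $w\leq w\wedge1+w^2$, and $w^2$ is $ds\,q(dz)$-integrable on $[0,\tau]\times\mathcal X$ by \eqref{noise}. The process $\int_0^t\int(w\wedge1)\,dN$ is finite, as $F$ is Lipschitz on compact subsets of $O$. Its jumps are bounded, so its compensator is finite too.} it gives for $t\leq\tau$
\begin{equation}\label{ito}
U_t=\int_0^t\big[\psi_F(F(X_s))-\psi_F(F(x_s))+\widetilde b_F(X_s)\big]\,ds+M^F_t,
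\end{equation}
where
$$M_t^F=\int_0^t(J_F\sigma)(X_s)\,dB_s+\int_0^t\!\int_{\mathcal X}\big[F\big(X_{s-}+(H+G)(X_{s-},z)\big)-F(X_{s-})\big]\,\widetilde N(ds,dz).$$
Thus $Z_t=e^{-L(t\wedge\tau)}U_{t\wedge\tau}$ has the form considered in Section \ref{secball}, with
$$v_s=\ind{s<\tau}e^{-Ls}\big[\psi_F(F(X_s))-\psi_F(F(x_s))-LU_s+\widetilde b_F(X_s)\big],\qquad M_t=\int_0^{t\wedge\tau}e^{-Ls}\,dM_s^F.$$
Non-expansivity gives $Z_s\cdot v_s\leq k_s|Z_s|$ for
$$k_s=\ind{s<\tau}e^{-Ls}\big(\alpha+|\widetilde b_F(X_s)|\big).$$
Put $\rho=\alpha\int_0^Te^{-Ls}ds$. By It\^o's isometry and the definition of $k$,
$$\E|M_T|^2\leq\E\int_0^\tau\|V_F(X_s)\|_1\,ds<\infty,\qquad(r_T-\rho)_+\leq\int_0^\tau|\widetilde b_F(X_s)|\,ds.$$
If $\sup_{t\leq T}|U_t|\geq\varepsilon$, then $|U_\tau|\geq\varepsilon-\eta$ by right continuity, so $|Z_T|\geq\varepsilon e^{-LT}-\eta=\rho+\delta-\eta$. Using \eqref{tail}, then \eqref{noise} and $\delta-\eta\leq\varepsilon$, we get
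$$\p_{x_0}\Big(\sup_{t\leq T}|U_t|\geq\varepsilon\Big)\leq\E\int_0^\tau\Big(\frac{\|V_F(X_s)\|_1}{(\delta-\eta)^2}+\frac{2|\widetilde b_F(X_s)|}{\delta-\eta}\Big)ds\leq\frac{2\varepsilon^2}{(\delta-\eta)^2}\,I.$$
Letting $\eta\downarrow0$ proves \eqref{general}. If $4\alpha Te^{2LT}\leq\varepsilon$, then $\rho\leq\alpha T\leq\frac14\varepsilon e^{-LT}$. Hence $\delta\geq\frac34\varepsilon e^{-LT}$ and $2\varepsilon^2/\delta^2\leq\frac{32}{9}e^{2LT}$, which proves \eqref{special}.
\end{proof}

\subsection{Sharpness of the rate and of the time range}

Take $E=D=O=\R$, $F(x)=x$, $x_0=0$, no jumps, a constant $\sigma>0$ and
$$b(x)=Lx+\alpha\min(x_+/\sigma,1).$$
This drift is $(L,\alpha)$ non-expansive, the flow stays at $0$, and the integral in \eqref{general} equals $I=\sigma^2T/\varepsilon^2$.

\medskip\noindent\emph{Example 1.} Let $\alpha=0$, $L>0$ and $\sigma^2=2L\varepsilon^2/(e^{2LT}-1)$. Then $X_T$ is a centered Gaussian variable with variance $\varepsilon^2$. The exit probability exceeds $0.3$, while $I=2LT/(e^{2LT}-1)$. Letting $T\to\infty$ shows that $4e^{2LT}$ cannot be replaced in \eqref{special} by $Ce^{\kappa LT}$ with $\kappa<2$.

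\medskip\noindent\emph{Example 2.} Suppose that $\delta<0$, and choose $t_0\in(0,T)$ with $\alpha\int_{t_0}^Te^{-Ls}ds\geq\varepsilon e^{-LT}$. Writing $W_t=\int_0^te^{-Ls}dB_s$, we have
$$e^{-Lt}X_t=\alpha\int_0^te^{-Ls}\min\big((X_s)_+/\sigma,1\big)\,ds+\sigma W_t.$$
If $W\geq1$ on $[t_0,T]$, then $X\geq\sigma$ on $[t_0,T]$ and thus $X_T\geq\varepsilon$. This event has a positive probability which does not depend on $\sigma$, whereas $I\to0$ as $\sigma\to0$. So no bound of the form $C(L,\alpha,\varepsilon,T)\,I$ holds when $\delta<0$.

\section{Application to competitive Lotka-Volterra diffusions}\label{secLV}

We now consider the diffusion on $[0,\infty)^2$ given by
$$dX_t^{(i)}=X^{(i)}_t\big(\lambda_i-c_{i1}X_t^{(1)}-c_{i2}X_t^{(2)}\big)\,dt+\sigma_i\sqrt{X_t^{(i)}}\,dB_t^{(i)}\qquad(i=1,2).$$
As in \cite{B}, $c_{11}$ and $c_{22}$ are positive, while $c_{12}$ and $c_{21}$ are both positive or both zero. We write $(x_t)$ for the solution without noise started at $x_0$, and $\lambda=\max(|\lambda_1|,|\lambda_2|)$.

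\subsection{Short time estimate from large initial values}

For $m>0$, let $T_m(x_0)$ be the exit time of $(x_t)$ from $(m,\infty)^2$. We take $F(x)=(x_1^\beta,x_2^\beta)$ for $x=(x_1,x_2)$ and write $d_\beta=d_F$. The following is Theorem 5.1 of \cite{B}, stated with a rate.

\begin{thm}\label{LV}
For any $\beta\in(0,1)$ and $m,\varepsilon>0$, there exist $C,\kappa>0$ such that for all $T\leq1$,
$$\sup_{x_0\in(m,\infty)^2}\p_{x_0}\Big(\sup_{t\leq T\wedge T_m(x_0)}d_\beta(X_t,x_t)\geq\varepsilon\Big)\leq CT^\kappa.$$
\end{thm}

For $\beta'\leq\beta$ and $u\geq0$ we have $|u^{\beta'}-1|\leq|u^\beta-1|$. Hence $d_{\beta'}(x,y)\leq m^{\beta'-\beta}d_\beta(x,y)$ whenever $x\in[m,\infty)^2$, and it is enough to treat $\beta$ close to $1$. From now on,
\begin{equation}\label{beta}
\tfrac12<\beta<1,\qquad(1+\beta)^2c_{11}c_{22}+\beta^2c_{12}c_{21}>c_{12}c_{21}.
\end{equation}

\subsection{Non-expansivity in a norm moving with the flow}

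Here $\psi_F^{(i)}(y)=\beta y_i(\lambda_i-c_{i1}y_1^{1/\beta}-c_{i2}y_2^{1/\beta})$. Its Jacobian matrix at $F(x)$ is $\beta\diag(\lambda_1,\lambda_2)-Q(x)$, where
$$Q(x)=\begin{pmatrix}(1+\beta)c_{11}x_1+\beta c_{12}x_2&c_{12}x_1^\beta x_2^{1-\beta}\\c_{21}x_1^{1-\beta}x_2^\beta&(1+\beta)c_{22}x_2+\beta c_{21}x_1\end{pmatrix}.$$
In Lemmas 5.4 and 5.5 of \cite{B}, a constant weight on the second coordinate makes this matrix positive on a cone. We let the weight depend smoothly on the proportion $\theta(x)=x_1/(x_1+x_2)$.

\begin{lem}\label{weight}
There exist $\eta>0$ and a positive function $\gamma\in\mathcal C^1([0,1])$ such that
$$w\cdot\diag(1,\gamma(u)^2)\,Q(x)\,w\geq0$$
for all $w\in\R^2$, $x\in(0,\infty)^2$ and $u\in[0,1]$ with $|\theta(x)-u|\leq\eta$.
\end{lem}

\begin{proof}
If $c_{12}=c_{21}=0$, take $\gamma=1$. Otherwise, by homogeneity, we consider $x=(\theta,1-\theta)$ with $\theta\in[0,1]$, where $Q_{11},Q_{22}>0$. Call $p>0$ admissible at $\theta$ if the form $w\cdot\diag(1,p)Q(x)w$ is positive definite, that is, if
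$$(Q_{12}+pQ_{21})^2<4p\,Q_{11}Q_{22}.$$
At $\theta\in\{0,1\}$ the matrix $Q$ is diagonal and $p=1$ is admissible. At $\theta\in(0,1)$, condition \eqref{beta} gives $Q_{12}Q_{21}<Q_{11}Q_{22}$, so $p=Q_{12}/Q_{21}$ is admissible. Admissibility is an open condition in $(\theta,p)$ and a convex one in $p$. A partition of unity therefore yields a smooth function $p$ with $p(\theta)$ admissible at $\theta$ for all $\theta\in[0,1]$. By compactness, there is $\eta>0$ such that $p(u)$ is admissible at $\theta$ whenever $|\theta-u|\leq\eta$. Take $\gamma=\sqrt p$.
\end{proof}

The cost of changing the weight along the flow is governed by the total variation of $\theta_t=\theta(x_t)$. The next lemma bounds it independently of the initial value.

\begin{lem}\label{flow}
For any $x_0\in(0,\infty)^2$,
$$x_t^{(i)}\leq\frac{\lambda+1/t}{c_{ii}}\quad(t>0,\ i=1,2),\qquad\int_0^1|\theta_t'|\,dt\leq1+\lambda.$$
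\end{lem}

\begin{proof}
The function $x_t^{(i)}$ is a subsolution of $y'=y(\lambda-c_{ii}y)$, and $(\lambda+1/t)/c_{ii}$ is a supersolution which is infinite at $0$. This gives the first bound. Next, a direct computation gives $\theta_t'=e_t+\|x_t\|_1h(\theta_t)$, where
$$e_t=(\lambda_1-\lambda_2)\theta_t(1-\theta_t),\qquad h(u)=u(1-u)\big[(c_{21}-c_{11})u+(c_{22}-c_{12})(1-u)\big].$$
Thus $|\theta_t'-e_t|=\sgn(h(\theta_t))(\theta'_t-e_t)$. As $|e_t|\leq\lambda/2$, we get $|\theta_t'|\leq\lambda+\sgn(h(\theta_t))\,\theta_t'$. The integral of the last term over $[0,1]$ equals $\int_{\theta_0}^{\theta_1}\sgn h(u)\,du\leq1$.
\end{proof}

\subsection{Proof of Theorem \ref{LV}}

All constants below are independent of $x_0$ and $T\leq1$. If $x\in[m,\infty)^2$ and $d_\beta(x,y)\leq\varepsilon$, then $|(y_i/x_i)^\beta-1|\leq\varepsilon m^{-\beta}$. Decreasing $\varepsilon$ if necessary, we can thus assume that $\varepsilon<m^\beta$ and that for all such $x,y$,
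\begin{equation}\label{close}
x_i/2\leq y_i\leq2x_i\quad(i=1,2),\qquad|\theta(y)-\theta(x)|\leq\eta,
\end{equation}
with $\eta$ given by Lemma \ref{weight}. We replace the factor $e^{-Lt}$ of Section \ref{secSDE} by the matrix
$$A_t=e^{-\Lambda_t}\diag(1,\gamma(\theta_t)),\qquad\Lambda_t=\lambda t+\int_0^t\Big|\frac{d}{ds}\log\gamma(\theta_s)\Big|\,ds.$$
By Lemma \ref{flow}, the operator norms of $A_t$ and $A_t^{-1}$ are bounded on $[0,1]$ by a constant $K$. For $t<T_m(x_0)$ and $|w|\leq\varepsilon$, we have
\begin{equation}\label{moving}
A_tw\cdot A_t'w\leq-\lambda|A_tw|^2,\qquad A_tw\cdot A_t\big[\psi_F(F(x_t)+w)-\psi_F(F(x_t))\big]\leq\lambda|A_tw|^2.
\end{equation}
The first inequality comes from the choice of $\Lambda$. The second follows by integrating the Jacobian matrix of $\psi_F$ on the segment from $F(x_t)$ to $F(x_t)+w$, where Lemma \ref{weight} applies thanks to \eqref{close}.

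Let $U_t=F(X_t)-F(x_t)$ and $\tau=T\wedge T_m(x_0)\wedge\inf\{t:|U_t|\geq\varepsilon\}$. By \eqref{close}, $X$ stays until $\tau$ in $[m/2,\infty)^2$, where $F$ is smooth. So \eqref{ito} holds, with
$$\widetilde b_F^{(i)}(x)=\tfrac12\beta(\beta-1)\sigma_i^2x_i^{\beta-1},\qquad V_F^{(i)}(x)=\beta^2\sigma_i^2x_i^{2\beta-1}.$$
By \eqref{close} and Lemma \ref{flow}, there is $C_0$ such that $|\widetilde b_F(X_s)|\leq C_0$ and $\|V_F(X_s)\|_1\leq C_0s^{1-2\beta}$ for $0<s<\tau$.

Adding the two inequalities in \eqref{moving} shows that $Z_t=A_{t\wedge\tau}U_{t\wedge\tau}$ satisfies the assumption of Lemma \ref{key}, with $k_s=KC_0$ and $M_t=\int_0^{t\wedge\tau}A_s\,dM_s^F$. On the event considered in the theorem, $|U_\tau|=\varepsilon$ by continuity, so $|Z_T|\geq\varepsilon/K$. By \eqref{tail} with $\rho=0$ and $\delta=\varepsilon/K$, its probability is at most
$$\frac{K^4C_0}{\varepsilon^2}\int_0^Ts^{1-2\beta}ds+\frac{2K^2C_0}{\varepsilon}\,T\leq CT^{2-2\beta}.$$
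This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{B} V. Bansaye. Approximation of stochastic processes by nonexpansive flows and coming down from infinity. \emph{Ann. Appl. Probab.} 29(4):2374--2438, 2019. arXiv:1511.07396.

\bibitem{BBL} J. Berestycki, N. Berestycki and V. Limic. The $\Lambda$-coalescent speed of coming down from infinity. \emph{Ann. Probab.} 38(1):207--233, 2010.

\bibitem{BPQR} R. Buckdahn, S. Peng, M. Quincampoix and C. Rainer. Existence of stochastic control under state constraints. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 327:17--22, 1998.

\bibitem{DN} R. Darling and J. Norris. Differential equation approximations for Markov chains. \emph{Probab. Surv.} 5:37--79, 2008.

\bibitem{G} S. Geiss. Sharp convex generalizations of stochastic Gronwall inequalities. arXiv:2112.05047.

\bibitem{HC} S. Han and S.-J. Chung. Incremental nonlinear stability analysis of stochastic systems perturbed by L\'evy noise. arXiv:2103.13338.

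\bibitem{IW} N. Ikeda and S. Watanabe. \emph{Stochastic Differential Equations and Diffusion Processes}. 2nd edition, North-Holland, 1989.

\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. 2nd edition, Springer, 2003.

\bibitem{K} H. J. Kushner. \emph{Stochastic Stability and Control}. Academic Press, 1967.

\bibitem{LJC} Z. Liu, S. Jafarpour and Y. Chen. Safety verification of nonlinear stochastic systems via probabilistic tube. arXiv:2503.03328.

\bibitem{LS} W. Lohmiller and J.-J. Slotine. On contraction analysis for non-linear systems. \emph{Automatica} 34(6):683--696, 1998.

\bibitem{PZ} S. Peng and X. Zhu. The viability property of controlled jump diffusion processes. \emph{Acta Math. Sin. (Engl. Ser.)} 24:1351--1368, 2008.

\bibitem{PTS} Q.-C. Pham, N. Tabareau and J.-J. Slotine. A contraction theory approach to stochastic incremental stability. \emph{IEEE Trans. Automat. Control} 54(4):816--820, 2009.

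\bibitem{S} M. Scheutzow. A stochastic Gronwall lemma. arXiv:1304.5424.

\end{thebibliography}
\end{document}
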